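\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sW}{\mathsf W}
\newcommand{\cR}{\mathcal R}
\newcommand{\pf}{\noindent{\it Proof :} }
\newcommand{\qed}{\hspace*{\fill}Q.E.D.\par\bigskip}

\begin{document}
\title{On $(\alpha,\beta)$-Metrics of Scalar Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Beltrami Theorem for all regular non-Randers
$(\alpha,\beta)$-metrics in dimension $n\ge 3$: scalar flag curvature is
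equivalent to local projective flatness. Nothing further is assumed about the
defining function or the $1$-form. This proves a conjecture of G.~Yang for
regular metrics, and we show that it fails for singular ones. We also determine
the local structure of non-Randers general $(\alpha,\beta)$-metrics of scalar
flag curvature. In this larger class we construct metrics of constant flag
curvature on $S^n$ which are not locally projectively flat.
\end{abstract}

\section{Introduction}

Hilbert's Fourth Problem asks for the metrics whose geodesics are straight
lines. Among Riemannian metrics, Beltrami's theorem identifies them locally with
the space forms. One half of this theorem holds for all Finsler metrics, since
local projective flatness implies scalar flag curvature. The other half does
not, and one would like to know for which classes of metrics it survives. Every
Finsler surface has scalar flag curvature, so the question concerns dimensions
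$n\ge3$.

An {\it $(\alpha,\beta)$-metric} has the form
$$F=\alpha\phi(s),\qquad s=\beta/\alpha,$$
where $\alpha$ is a Riemannian metric, $\beta$ is a $1$-form of length
$b=\|\beta\|_\alpha$ and $\phi$ is a smooth function. Except in Remark
\ref{sing}, all metrics below are {\it regular}, that is, smooth, positive and
strongly convex on $TM\setminus0$. The Beltrami Theorem fails for Randers metrics
$\alpha+\beta$, as the classification of those of constant flag curvature by
Bao--Robles--Shen shows (\cite{BRS}). Feng has recently found a normal form for
all Randers metrics of scalar flag curvature (\cite{Fe}).

Other functions $\phi$ behave differently. For square metrics
$(\alpha+\beta)^2/\alpha$, local projective flatness was deduced from constant
flag curvature by Zhou (\cite{Z}), and from scalar flag curvature by Shen--Yang
(\cite{SY}). Yang extended the latter result to quadratic polynomials $\phi$. He
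also treated the non-Randers solutions of
$\{1+(k_1+k_3)s^2+k_2s^4\}\phi''=(k_1+k_2s^2)(\phi-s\phi')$, assuming that $\beta$
is closed (\cite{Y}). For arbitrary $\phi$, Cheng settled the case of vanishing
S-curvature (\cite{Ch}). Yang conjectured in \cite{Y} that the Beltrami Theorem
holds in dimension $n\ge3$ for every $(\alpha,\beta)$-metric, regular or singular,
which is not of Randers or Kropina type.

We call $x$ a {\it Randers point} if $F(x,\cdot)$ is the sum of a Euclidean norm
and a linear form, possibly zero. For an $(\alpha,\beta)$-metric this means that
$\phi(s)=c_1\sqrt{1+c_2s^2}+c_3s$ for $|s|\le b(x)$. Thus $F$ is a Randers metric
exactly when all points are Randers points.

\begin{thm}\label{th1}
Let $F$ be a regular $(\alpha,\beta)$-metric on a connected manifold $M$ of
dimension $n\ge3$, and suppose that $F$ is not a Randers metric. Then $F$ has
scalar flag curvature if and only if it is locally projectively flat.
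\end{thm}

This is Yang's conjecture for regular metrics. For singular metrics the
conjecture is false (Remark \ref{sing}). By Theorem \ref{th1}, the study of
$(\alpha,\beta)$-metrics of scalar or constant flag curvature reduces to the
Randers case (\cite{BRS} \cite{Fe}) and the projectively flat case (\cite{LS}
\cite{Sh}).

Most of the proof applies to a much larger class. We call $F$ {\it axial} if there
are a Riemannian metric $\alpha$ and an $\alpha$-unit vector field $e$ such that
each $F(x,\cdot)$ is invariant under the $\alpha$-orthogonal maps fixing $e_x$.
Every {\it general $(\alpha,\beta)$-metric} $F=\alpha\phi(b^2,s)$ is axial where
$\beta\ne0$, and the zeros of $\beta$ are Randers points.

\begin{thm}\label{th2}
Let $F$ be an axial metric in dimension $n\ge3$, and let $x_0$ be a non-Randers
point. Then $F$ has scalar flag curvature near $x_0$ if and only if, in some
coordinates $(r,\bar x)$ about $x_0$,
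\be\label{warp}
F=\bar\alpha\, f(r,z),\qquad z=dr/\bar\alpha,
\ee
where $\bar\alpha$ is a Riemannian metric in $\bar x$ of constant sectional
curvature $\mu$, and $A:=(f_r-zf_{rz})/f_{zz}$ satisfies
\be\label{pde}
A_r-\tfrac12(zA_{rz}+AA_{zz})+\tfrac14A_z^2+\mu=0 .
\ee
Such a metric is locally projectively flat if and only if $A_z=zA_{zz}$.
\end{thm}

Metrics of the form (\ref{warp}) are the Finsler warped products of
Chen--Shen--Zhao (\cite{CSZ}), and they include the spherically symmetric metrics.
Curvature equations of the type (\ref{pde}) and the Douglas condition have been
studied within these classes (\cite{HM} \cite{LM}). What is new in Theorem
\ref{th2} is that scalar flag curvature forces the warped product structure.

Yu--Zhu conjectured that a regular non-Randers general $(\alpha,\beta)$-metric of
constant flag curvature is locally projectively flat (\cite{YZ}). The next result
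shows that this is not so. In particular, Theorem \ref{th1} does not extend to
general $(\alpha,\beta)$-metrics.

\begin{thm}\label{th3}
For each $n\ge3$ there are regular $O(n)$-invariant Finsler metrics on $S^n$ with
flag curvature ${\bf K}=1$ which are neither Randers nor locally projectively
flat. In a stereographic chart they are general $(\alpha,\beta)$-metrics.
\end{thm}

The construction involves a free function of one variable. For local spherically
symmetric examples of scalar or constant flag curvature, see \cite{HM} \cite{MZ}
\cite{SL}. On $S^2$, Bryant obtained metrics with ${\bf K}=1$ from Zoll metrics
(\cite{Br}).

In Section \ref{sec3} we obtain the warped product structure from the top Fourier
coefficients of the curvature with respect to rotations about $e$. Theorems
\ref{th2}, \ref{th1} and \ref{th3} are then proved in Sections \ref{sec4},
\ref{sec5} and \ref{sec6}. The pole argument in Lemma \ref{alg} adapts the
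divisibility method of \cite{SY} to an unknown function $\phi$.

\section{Preliminaries}

A Finsler metric is a {\it Douglas metric} if its geodesics are, up to
parametrization, those of an affine connection. Equivalently, the tensor
$${\bf D}^i_{jkl}:=\frac{\pa^3}{\pa y^j\pa y^k\pa y^l}
\Big(G^i-\frac1{n+1}\frac{\pa G^m}{\pa y^m}y^i\Big)$$
vanishes, where $G^i$ are the spray coefficients. We use two classical results for
$n\ge3$.
\begin{enumerate}
\item[(F1)] A metric is locally projectively flat if and only if it is a Douglas
metric of scalar flag curvature (\cite{Ma}).
\item[(F2)] A metric of scalar flag curvature satisfies
${\bf D}^i_{jkl|m}y^m=T_{jkl}y^i$ for some tensor $T$. In other words, ${\bf D}$
modulo $y$ is parallel along geodesics for the Berwald connection (\cite{Sa}).
\end{enumerate}

Along a geodesic with any parametrization, the Jacobi fields modulo the velocity
$y$ satisfy a linear system $\ddot{\bf j}=\mathsf A\dot{\bf j}+\mathsf B{\bf j}$ in
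a frame of $TM/\mathbb Ry$. Its Wilczynski invariant (\cite{Wi}) is
$$\sW:=\mathsf B-\tfrac12\dot{\mathsf A}+\tfrac14\mathsf A^2 .$$
A change of frame conjugates $\sW$. A change of parameter multiplies it by a
positive function and adds a scalar matrix. For $F$-arc length and a parallel
frame, $-\sW$ is the Riemann curvature. Hence {\it $F$ has scalar flag curvature
if and only if $\sW$ is always a scalar matrix.} If the system is written as
$\dot{\bf j}=\sM{\bf j}+{\bf p}$, $\dot{\bf p}=\sK{\bf j}+\sL{\bf p}$, then
\be\label{W}
\sW=\sK+\dot\sY+\sY^2+\tfrac12(\sM\sL-\sL\sM),\qquad \sY:=\tfrac12(\sM-\sL).
\ee

Now let $F$ be axial, $n\ge3$, and $H:=e^\perp$. For a unit vector $u\in H_x$ put
$f(x,z):=F(x,u+ze)$. With a prime denoting $\pa/\pa z$, define
$$P:=f',\qquad N:=f-zf',\qquad q:=P/N,\qquad \lambda:=N/f''.$$
Strong convexity gives $f''>0$ and $N>0$. From $N'=-zf''$ we get
$q'=ff''/N^2>0$ and
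\be\label{q}
\lambda q'=1+zq,\qquad (\lambda q'^2-q^2)'=(2z-\lambda')q'^2 .
\ee

\begin{lem}\label{lam}
At every point, $\lambda'-2z\to0$ and $\lambda''\to2$ as $z\to\pm\infty$. A point
is a Randers point if and only if $\lambda'\equiv2z$ there.
\end{lem}

\pf The function $g(\rho):=F(\pm e+\rho u)$ is smooth and even, with $g''(0)>0$.
For $\rho=1/|z|$ we have $f=g/\rho$, $N=g_\rho$ and $f''=\rho^3g_{\rho\rho}$. So
$\lambda-z^2$ is a smooth function of $\rho$ at $\rho=0$, which gives the limits.
If $\lambda=z^2+a$, then $a>0$, and $N'/N=-z/\lambda$ gives $N=c/\sqrt{z^2+a}$.
Thus $f=(c/a)\sqrt{z^2+a}+c_1z$. Conversely, an invariant Randers norm has this
form. \qed

In particular the non-Randers points form an open set. Let $\nabla$ be the
Levi-Civita connection of $\alpha$, and write
$$\nabla_ee=\kappa,\qquad \nabla_we=Sw+\omega w\quad(w\in H),\qquad
S=h\,{\rm Id}+\sigma,$$
where $\sigma$ is symmetric and trace-free and $\omega$ is skew. Subscripts
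$u,v,w$ denote components, as in $\kappa_u=\la\kappa,u\ra$ and
$\omega_{uv}=\la\omega u,v\ra$. The symbol $\perp$ denotes projection to
$H\cap u^\perp$, and $\nabla^H$ is the $H$-part of the gradient at fixed $z$.

Define a metric connection $D$ by $De=0$ and, for sections $w,w_1$ of $H$,
$$D_ww_1=(\nabla_ww_1)^H,\qquad D_ew=(\nabla_ew)^H-\omega w .$$
Let $\cR$ be its curvature. Its torsion is given by $T(e,w)=Sw+\kappa_we$ and
$T(v,w)=2\omega_{vw}e$. When $D$ acts on a function of $(x,z,u)$, we keep $z$
fixed and $u$ parallel.

We parametrize geodesics not tangent to $e$ so that $y=u+ze$ with $|u|=1$, and
call the parameter $\tau$. The momentum is $p=Pe+Nu$, and the Euler--Lagrange
equation is $\la D_\tau p,J\ra=J(f)+\la p,T(J,y)\ra$ for all $J$. Taking $J=e$ and
$J\in H\cap u^\perp$, we obtain
\be\label{geo}
\dot z=Z:=A+\lambda\sigma_{uu}+B_u,\qquad D_\tau u=\xi:=\chi-z(\sigma u)^\perp,
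\ee
where $\chi:=C^\perp-2q\,\omega u$ and
\be\label{ABC}
A:=\lambda\big(h+e(\log N)\big),\quad B:=\frac{P\kappa-\nabla^HP}{f''},\quad
C:=\frac{\nabla^Hf-zP\kappa}{N}.
\ee
Differentiating $NC$ in $z$ gives
\be\label{BC}
B=-\lambda C'+z(C-\kappa).
\ee

To linearize (\ref{geo}), represent a Jacobi field modulo $y$ by $J=ae+c$ with
$c\in H\cap u^\perp$. Let $\zeta$ and $\eta$ be the corresponding variations of
$z$ and $u$. The commutator of the variation $\delta$ with $d/d\tau$ is
$\nu\,d/d\tau$ for some function $\nu$. By the definitions of torsion and
curvature,
\begin{gather*}
\zeta e+\eta=D_\tau J+T(J,y)+\nu y,\\
\dot\zeta=\delta Z-\nu Z,\qquad D_\tau\eta=D_\delta\xi-\nu\xi-\cR(J,y)u .
\end{gather*}
The $u$-component of the first equation gives $\nu=\la c,\chi\ra-aS_{uu}$. Put
${\bf j}=(a,c)$ and ${\bf p}=(\zeta,\eta)$. Let the index $0$ refer to $e$, and let
$v,w$ run over an orthonormal frame of $H\cap u^\perp$ which is parallel for the
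induced connection. Using (\ref{q}) and (\ref{BC}) in $\sM_{0v}$, we read off
\be\label{ML}
\begin{aligned}
\sM_{00}&=zS_{uu}-\kappa_u,& \sL_{00}&=Z',\\
\sM_{0v}&=-\lambda\chi'_v-B_v,& \sL_{0v}&=2\lambda\sigma_{uv}+B_v,\\
\sM_{v0}&=-\sigma_{uv},& \sL_{v0}&=\chi'_v-\sigma_{uv},\\
\sM_{vw}&=zS_{vw},& \sL_{vw}&=(z\sigma_{uu}-C_u)\delta_{vw}-z\sigma_{vw}
-2q\omega_{wv},
\end{aligned}
\ee
\be\label{K}
\begin{aligned}
\sK_{00}&=D_eZ+S_{uu}Z,&
\sK_{v0}&=(D_e\xi)_v+S_{uu}\xi_v-\la\cR(e,u)u,v\ra,\\
\sK_{0v}&=D_vZ-Z\chi_v,&
\sK_{vw}&=(D_w\xi)_v-\xi_v\chi_w-\la\cR(w,y)u,v\ra .
\end{aligned}
\ee
We will also need
\be\label{dot}
\frac{d}{d\tau}\chi'_v=Z\chi''_v+(D_y\chi')_v-C'_u\xi_v-2q'\la\omega\xi,v\ra .
\ee

\section{Scalar Flag Curvature}\label{sec3}

We fix the pair $(\alpha,e)$ in one of the following two ways.
\begin{enumerate}
\item[(a)] For any axial metric, we can rescale $\alpha|_H$ and $e$ so that
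$f(x,0)=1$ and $F(e)+F(-e)=2$.
\item[(b)] For $F=\alpha\phi(\beta/\alpha)$ with $\beta\neq0$, we can keep $\alpha$
and take $e=\beta^\sharp/b$. Then $f=\sqrt{1+z^2}\,\phi(s)$ with
$s=bz/\sqrt{1+z^2}$.
\end{enumerate}
In both cases $f(x,0)$ is constant.

\begin{thm}\label{str}
Let $F$ be an axial metric of scalar flag curvature without Randers points, in
dimension $n\ge3$, normalized by {\rm(a)} or {\rm(b)}. Then there are local
coordinates $(r,\bar x)$ and a Riemannian metric $\bar\alpha$ in $\bar x$ such that
$$\alpha^2=dr^2+R(r)^2\bar\alpha^2,\qquad e=\pa_r,\qquad f=f(r,z).$$
In case {\rm(b)} we have $\beta=b(r)dr$, so $\beta$ is closed.
\end{thm}

The proof consists of four lemmas. In the first two we take orthonormal
$e_1,e_2\in H_x$, put $\ve:=\frac12(e_1-ie_2)$, and let
$$u=e^{i\psi}\ve+e^{-i\psi}\bar\ve,\qquad v=du/d\psi .$$
For fixed $z$, the entries $\sW_{00},\sW_{v0},\sW_{vv}$ are trigonometric
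polynomials in $\psi$. Since $u\wedge v$ is constant, $\omega_{uv}$ has degree $0$
and the terms containing $\cR$ have degree at most $1$. We extend all tensors
complex multilinearly. Every null vector of $H\otimes\mathbb C$ is a multiple of
some $\ve$, and a quadratic form which vanishes on all null vectors is a multiple
of the metric.

\begin{lem}
$\sigma=0$.
\end{lem}

\pf We compute the coefficient of $e^{4i\psi}$ in $\sW_{v0}$. The entry
$\sY_{v0}=-\frac12\chi'_v$ has degree at most $1$. So does every entry of $\sM$
and $\sL$ with exactly one index $w\perp e_1,e_2$. By (\ref{ML}) and (\ref{dot}),
$(\dot\sY+\sY^2)_{v0}$ has degree at most $3$. Since $\sigma_{uu}+\sigma_{vv}$ is
constant, modulo terms of degree at most $3$ we have
$$\sK_{v0}\equiv-z\sigma_{uu}\sigma_{uv},\qquad
(\sM\sL-\sL\sM)_{v0}\equiv(4z-\lambda')\sigma_{uu}\sigma_{uv}.$$
Thus $\sW_{v0}=0$ gives $(2z-\lambda')\la\sigma\ve,\ve\ra^2=0$. By Lemma \ref{lam},
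$\sigma$ is a multiple of the identity, and it is trace-free. \qed

Now $\xi=\chi$, and (\ref{W}), (\ref{ML}), (\ref{K}) give
\begin{align}
\sW_{00}={}&D_eZ+hZ+\dot\sY_{00}+\sY_{00}^2-\tfrac14\lambda|\xi'|^2,\label{W00}\\
\sW_{v0}={}&\sK_{v0}-\tfrac12\tfrac{d}{d\tau}\xi'_v
+\tfrac14\xi'_v(Z'+3\kappa_u-C_u-2zh)-\tfrac12q\la\omega\xi',v\ra,\label{Wv0}\\
\sW_{vv}={}&(D_v\xi)_v-\xi_v^2-\la\cR(v,y)u,v\ra
+\tfrac34\lambda\xi_v'^{\,2}+\xi'_vB_v\nonumber\\
&+\dot\sY_{vv}+\sY_{vv}^2-q^2\big(|\omega v|^2-\omega_{uv}^2\big),\label{Wvv}
\end{align}
where $\sY_{00}=\frac12(zh-\kappa_u-Z')$ and $\sY_{vv}=\frac12(zh+C_u)$, and
$\sY_{00}^2,\sY_{vv}^2$ are the squares of these numbers.

\begin{lem}\label{C0}
$C=0$, and $\omega^2=-\varpi^2\,{\rm Id}$ for a function $\varpi=\varpi(x)\ge0$.
\end{lem}

\pf Until (\ref{E5}), the letters $B,C,\kappa$ stand for
$\la B,\ve\ra,\la C,\ve\ra,\la\kappa,\ve\ra$. Put
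$$\gamma:=C',\quad m:=-\kappa-B',\quad \Omega:=\la\omega\ve,\omega\ve\ra,\quad
\Delta:=D_\ve+B\,\pa_z ,$$
where $\ve$ is kept parallel in $D_\ve$. Since $D$ preserves the null cone,
$\Delta$ may be applied to any identity valid for all $x$, $z$ and null $\ve$. For
every function $G$,
\be\label{com}
\Delta(G')=(\Delta G)'+(m+\kappa)G'.
\ee
By (\ref{ABC}) we have $\Delta P=\kappa P$ and $\Delta N=CN$. Then (\ref{com})
gives $\Delta f''=(m+2\kappa)f''$. From these relations and (\ref{BC}),
\be\label{dl}
\Delta\lambda=\lambda(C-m-2\kappa),\qquad m+C=(\lambda\gamma)'-z\gamma .
\ee

We take the coefficients of $e^{2i\psi}$ in (\ref{W00})--(\ref{Wvv}). For an
$H$-valued function $G(x,z)$, the coefficients of $e^{i\psi}$ in $G_u$ and $G_v$
are $\la G,\ve\ra$ and $i\la G,\ve\ra$. By (\ref{geo}), the coefficient of
$e^{2i\psi}$ in $dG_u/d\tau$ is $(\Delta-C)\la G,\ve\ra$. In
$$|\omega u|^2,\quad |\omega v|^2,\quad \la\omega^2u,v\ra,\quad |\xi'|^2$$
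the coefficients of $e^{2i\psi}$ are $\Omega$, $-\Omega$, $-i\Omega$ and
$4q'^2\Omega-\gamma^2$. Using (\ref{dot}), we find
\begin{align*}
\sW_{v0}:&\quad \tfrac i2\big[-\Delta\gamma+\tfrac12\gamma(C-m+2\kappa)
+2qq'\Omega\big],\\
\sW_{00}:&\quad \tfrac12(\Delta m-Cm)+\tfrac14m^2+\tfrac14\lambda\gamma^2
-\lambda q'^2\Omega,\\
\sW_{vv}:&\quad -\tfrac12\Delta C+\tfrac34C^2-\tfrac34\lambda\gamma^2+q^2\Omega .
\end{align*}
Put $\Gamma:=\frac12(m+C)(3C-m)+2(\lambda q'^2+q^2)\Omega$. The equations
$\sW_{v0}=0$ and $\sW_{00}=\sW_{vv}$ yield
\begin{align}
\Delta\gamma&=\tfrac12\gamma(C-m+2\kappa)+2qq'\Omega,\label{E1}\\
\Delta(m+C)&=\Gamma-2\lambda\gamma^2 .\label{E2}
\end{align}

We compute $\Delta(m+C)$ in a second way. By (\ref{com}), (\ref{dl}) and
(\ref{E1}),
\begin{align*}
\Delta\big((\lambda\gamma)'\big)&=\tfrac12(\lambda\gamma)'(3C-m)
+\tfrac32\lambda\gamma(\gamma-m')+2(\lambda qq')'\Omega,\\
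\Delta(z\gamma)&=B\gamma+\tfrac12z\gamma(C-m+2\kappa)+2zqq'\Omega .
\end{align*}
Subtract, and use (\ref{BC}) and $(\lambda qq')'-zqq'=\lambda q'^2+q^2$. This gives
$$\Delta(m+C)=\Gamma+\tfrac52\lambda\gamma^2-\tfrac32\lambda\gamma m'.$$
Comparison with (\ref{E2}) shows that $\gamma(m'-3\gamma)=0$. Therefore
\be\label{E3}
m'-3\gamma=(\lambda\gamma)''-z\gamma'-5\gamma=0
\ee
for all $z$. Indeed, this holds on the closure of $\{z:\gamma\ne0\}$ by continuity,
and trivially outside it.

Next apply $\Delta$ to $(m+C)'=4\gamma$. By (\ref{com}), (\ref{E1}) and
(\ref{E2}),
$$\Gamma'-2(\lambda\gamma^2)'+4\gamma(m+\kappa)
=2\gamma(C-m+2\kappa)+8qq'\Omega .$$
By (\ref{q}) and (\ref{E3}),
$\Gamma'=2\gamma(3C-m)+8qq'\Omega+2(2z-\lambda')q'^2\Omega$. Hence
$$4\gamma(m+C)-2(\lambda\gamma^2)'+2(2z-\lambda')q'^2\Omega=0,$$
and by (\ref{dl}) this is
\be\label{E5}
(\lambda'-2z)\big(\gamma^2-q'^2\Omega\big)=0 .
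\ee

We return to vector notation. Fix $x$ and an interval of $z$ on which
$\lambda'\ne2z$. There (\ref{E5}) says that $C'\otimes C'$ and
$q'^2\omega^T\omega$ differ by a scalar matrix. The largest eigenvalue of
$\omega^T\omega$ is not simple, because $\omega$ is skew and $\dim H\ge2$. The
largest eigenvalue of $C'\otimes C'$ is simple unless $C'=0$. So $C'=0$ on the
interval, and $\omega^T\omega$ is scalar. By the linear equation (\ref{E3}),
$C'=0$ for all $z$. Finally $C=0$ at $z=0$, since $f(x,0)$ is constant. \qed

\begin{lem}
$\kappa=0$ and $\nabla^Hf=0$. In case {\rm(b)}, also $\nabla^Hb=0$.
\end{lem}

\pf By Lemma \ref{C0}, $\nabla^Hf=zP\kappa$. In case (a), divide by $|z|$ and let
$z\to\pm\infty$. We get $\nabla^H[F(\pm e)]=F(\pm e)\kappa$, and the sum of these
two equations is $\kappa=0$. In case (b) the equation reads
$$\phi'(s)\,(\nabla^Hb-b\kappa)=b^{-1}s(\phi-s\phi')\kappa,\qquad |s|<b,$$
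where $\phi-s\phi'>0$. If $\kappa\ne0$, then $\phi'=cs(\phi-s\phi')$ for a constant
$c$. So $\phi=\phi(0)\sqrt{1+cs^2}$ and $x$ is a Randers point. Thus $\kappa=0$.
Since $\phi$ is not constant on $[-b,b]$, also $\nabla^Hb=0$. \qed

\begin{lem}
$\omega=0$.
\end{lem}

\pf We now have $B=0$ and $\xi=-2q\,\omega u$. Suppose $\varpi>0$ on a connected
open set. There $H+[H,H]=TM$, so a function annihilated by $H$ is constant. Hence
$f$ does not depend on $x$, and $Z=h\lambda$. Since $\la\omega^2u,v\ra=0$, the part
of $\sW_{v0}=0$ which is even in $u$, for fixed $v$, is
$$q'\la(D_u\omega)u,v\ra=\la\cR(e,u)u,v\ra .$$
If $q'$ were independent of $z$, then (\ref{q}) would make $\lambda'-2z$ constant,
contrary to Lemma \ref{lam}. So $(D_u\omega)u=0$ for all $u\in H$. Differentiating
$|\omega u|^2=\varpi^2$ in the direction $u$ gives $u(\varpi)=0$. Thus $\varpi$ is
constant.

The form $de^\flat$ equals $2\omega$ on $H$, and $\iota_ede^\flat=0$ because
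$\kappa=0$. So the flow of $e$ preserves $H$ and $de^\flat$. As
$\mathcal L_e\alpha^2=2h\alpha^2$ on $H$, we get $e(\varpi)=-2h\varpi$. Hence $h=0$
and $Z=0$.

Take $v=\omega u/\varpi$. Then $\la(D_v\omega)u,v\ra=0$, and $\sW_{00}=\sW_{vv}$
becomes
$$4\varpi^2(\lambda q'^2-q^2)=\la\cR(v,u)u,v\ra+z\la\cR(v,e)u,v\ra .$$
Replacing $(u,v)$ by $(-u,-v)$ shows that the last term vanishes. Then (\ref{q})
gives $\lambda'\equiv2z$, a contradiction. \qed

\noindent{\it Proof of Theorem \ref{str} :} Since $\kappa=0$ and $\omega=0$, locally
$e^\flat=dr$, and $f$ depends only on $(r,z)$. In case (b), $b$ depends only on
$r$. Choose coordinates $\bar x$ which are constant along $e$. Since $\sigma=0$, we
have $\alpha^2=dr^2+R(r,\bar x)^2\bar\alpha^2$ with $h=\pa_r\log R$. On the level
sets of $r$, $D$ is the Levi-Civita connection of $R\bar\alpha$, and
$D_ew=[e,w]+hw$. The formula for a conformal change of connection gives
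$\la\cR(e,u)u,v\ra=-v(h)$. As $\xi=0$, the equation $\sW_{v0}=0$ says that
$h=h(r)$. So $R$ is a function of $r$ times a function of $\bar x$, and we absorb
the latter in $\bar\alpha$. \qed

\section{Local structures}\label{sec4}

For a metric of the form (\ref{warp}) we use $dr^2+\bar\alpha^2$ as the auxiliary
Riemannian metric. Then $A=N_r/f_{zz}$, as in Theorem \ref{th2}. Put
$$\Theta:=A_z-zA_{zz}.$$

\begin{lem}\label{wp}
Let $F$ have the form (\ref{warp}) on a connected product neighborhood, with
$n\ge3$ and $\bar\alpha$ arbitrary.
\begin{enumerate}
\item[{\rm(i)}] $F$ has scalar flag curvature if and only if $\bar\alpha$ has
constant curvature $\mu$ and (\ref{pde}) holds. In this case $\Theta_r=AA_{zzz}$,
and $N$ and $\Theta$ are constant along geodesics.
\item[{\rm(ii)}] $F$ is a Douglas metric if and only if $A=A_0(r)+A_2(r)z^2$, that
is, if and only if $\Theta=0$.
\end{enumerate}
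\end{lem}

\pf By (\ref{geo}), $\bar x(\tau)$ is a unit speed geodesic of $\bar\alpha$, and
$\ddot r=A(r,\dot r)$. The Jacobi system is
\be\label{jac}
\ddot a=A_z\dot a+A_ra,\qquad \ddot c=-\bar{\cR}(c,u)u ,
\ee
where $\bar{\cR}$ is the curvature of $\bar\alpha$. So $\sW$ is scalar if and only
if each sectional curvature of $\bar\alpha$ equals
$-(A_r-\frac12\frac{d}{d\tau}A_z+\frac14A_z^2)$. The former does not depend on
$(r,z)$ and the latter depends on nothing else, so both are constant. This is
(\ref{pde}). Its $z$-derivative is $\Theta_r=AA_{zzz}$. Since
$\Theta_z=-zA_{zzz}$, we get $z\Theta_r+A\Theta_z=0$. Also $zN_r+AN_z=0$.

If $A=A_0+A_2z^2$, then $\ddot r=\bar\alpha^2A(r,\dot r/\bar\alpha)$ is quadratic in
the velocity, so $F$ is Douglas. Conversely, suppose that this spray becomes
quadratic after adding $Q(x,y)y^i$. Then $Q\bar y^a$ is quadratic for each of the
$n-1\ge2$ coordinates $\bar y^a$, so $Q$ is linear. Hence $\bar\alpha^2A$ is
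quadratic, and $A$ has the stated form. \qed

Theorem \ref{th2} follows from Theorem \ref{str} in case (a), Lemma \ref{wp} and
(F1).

\section{Proof of Theorem \ref{th1}}\label{sec5}

We need the following lemma, in which no analyticity is assumed.

\begin{lem}\label{alg}
Let $I,J\subset(0,\infty)$ be open intervals. Let $Y(X)$ be smooth on $I$, and let
$j(t),\nu(t)$ be smooth on $J$. Assume that $Y_X$, $X+Y$ and $t+Y$ never vanish,
and put
$$\ell:=jt+(1-j)X,\qquad G:=\frac{\ell}{t+Y},\qquad V:=\frac{(X+Y)G}{t}.$$
Suppose that
\be\label{key}
(G_t+\nu G)_{XX}+VG_{XXX}+\frac32\Big(\frac VX+\frac Gt\Big)G_{XX}=0
\ee
on $I\times J$. Then $G_{XX}=0$.
\end{lem}

\pf {\bf Step 1:} {\it $X$ is a rational function of $Y$.} For fixed $X$, multiply
(\ref{key}) by $t(t+Y)^5$. The result is an equation
$\mathcal P_X(t,j,j_t,\nu)=0$, where $\mathcal P_X$ is a polynomial in four
variables. Only $VG_{XXX}$ can have a pole of order five at $t=-Y$, so
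\be\label{top}
\mathcal P_X\big|_{t=-Y}=-6(X+Y)\,Y_X^3\,\big(X-j(X+Y)\big)^2 .
\ee
Regard $j,j_t,\nu$ as three unknowns over the field $\mathbb C(t)$. The polynomials
$\mathcal P_X$, $X\in I$, generate a proper ideal. Otherwise, after clearing
denominators, a nonzero polynomial in $t$ would vanish on $J$. By the
Nullstellensatz they have a common zero in a finite extension of $\mathbb C(t)$.
It consists of three meromorphic functions on a finite branched cover of the
$t$-sphere. Let $\hat\jmath$ be the first of them.

The function $Y$ is injective. So for all but finitely many $X\in I$, the fibre
over $t=-Y(X)$ contains no branch point and no pole of these functions. By
(\ref{top}), $\hat\jmath=X/(X+Y)$ on the whole fibre. The mean of $\hat\jmath$ over
the fibres is a rational function $j_0(t)$, and
$$X\big(1-j_0(-Y)\big)=Yj_0(-Y).$$
Since $Y$ is not constant, $j_0\not\equiv1$. Thus $X=\Xi(Y)$ for a nonconstant
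rational function $\Xi$.

\medskip
{\bf Step 2:} {\it The form of $G$.} We return to the given functions $j,\nu$. Fix
$t\in J$ such that $X_*:=\Xi(-t)$ is different from $0$, $t$, $\infty$ and all
critical values of $\Xi$. This excludes finitely many $t$. Equation (\ref{key}) is
now an identity between rational functions of $Y$, so it holds on the Riemann
sphere. At $Y=-t$, (\ref{top}) gives $\ell=0$. Hence $j\ne1$ and
$$G=(1-j)(X-X_*)U,\qquad U:=\frac1{t+Y}.$$
If $\deg\Xi=1$, this is an affine function of $X$. Then $G_{XX}=0$ for all but
finitely many $t$, and the lemma follows.

\medskip
{\bf Step 3:} {\it $\deg\Xi=1$.} Otherwise, by the Riemann--Hurwitz formula, $\Xi$
has at least two critical values. So it has a critical point $Y_0$, of local
degree $d\ge2$, with $X_0:=\Xi(Y_0)\ne0$. By the choice of $t$, we have
$X_0\ne X_*$ and $Y_0\neq-t$. Thus $U$ is holomorphic with nonzero differential at
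$Y_0$, even if $Y_0=\infty$.

Suppose $X_0$ is finite, and choose a local coordinate $\zeta$ with
$X=X_0+\zeta^d$. Then $G=c_0+c_1\zeta+\cdots$ with $c_1\ne0$. So $G_{XX}$ and
$G_{XXX}$ have orders exactly $1-2d$ and $1-3d$. The function
$$tV=(1-j)(X-X_*)\big(1+(X-t)U\big)$$
is holomorphic and has at most a simple zero. Hence $VG_{XXX}$ has order at most
$2-3d$. All other terms of (\ref{key}) have order at least $1-2d>2-3d$, a
contradiction.

Suppose $X_0=\infty$, and choose $\zeta$ with $X=\zeta^{-d}$. Then
$G=c_0X+c_1\zeta^{1-d}+\cdots$ with $c_1\ne0$. So $G$ has a pole, $G_{XX}$ has
order exactly $d+1$, and $XG_{XXX}\sim-(1+1/d)G_{XX}$. Since $Y$ has at most a
simple pole, $V\sim XG/t$. The first term of (\ref{key}) has order at least $d+1$.
The sum of the others is asymptotic to $(2-1/d)\,GG_{XX}/t$, which has smaller
order. This is again a contradiction. \qed

Let $F=\alpha\phi(\beta/\alpha)$ have scalar flag curvature. By (F1), Theorem
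\ref{th1} follows once we show that ${\bf D}=0$. We first work near a non-Randers
point. By Theorem \ref{str} in case (b), $F$ has the form (\ref{warp}) with
$$f=\sqrt{R^2+z^2}\;\phi(s),\qquad s=\frac{bz}{\sqrt{R^2+z^2}},\qquad
R=R(r),\ \ b=b(r).$$
We claim that $\Theta=0$. By continuity it is enough to consider two cases.

\bigskip
\noindent{\bf Case I:} $b$ is constant on an interval.

Here $f=Rf_0(w)$, where $w=z/R$ and $f_0$ is a fixed function. Put
$\lambda_0:=(f_0-wf_0')/f_0''$ and $\Theta_0:=\lambda_0'-w\lambda_0''$. Then
\be\label{A0}
A=RR_r(\lambda_0+w^2),\qquad \Theta=R_r\Theta_0,
\ee
and $\Theta_r=AA_{zzz}$ becomes $RR_{rr}\Theta_0=R_r^2\lambda_0\lambda_0'''$.
Suppose $R_r\ne0$ at some point. Then $\lambda_0\lambda_0'''=c\,\Theta_0$ for a
constant $c$, and
$$\Theta_0'=-w\lambda_0'''=-(cw/\lambda_0)\Theta_0.$$
So neither $\Theta_0$ nor $\lambda_0'''$ changes sign, and $\lambda_0''$ is
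monotone. The limits in Lemma \ref{lam} force $\lambda_0''=2$ and $\lambda_0'=2w$.
This is impossible at a non-Randers point. Therefore $R$ is constant, $A=0$ and
$\mu=0$. In this case $\alpha$ is flat and $\beta$ is parallel.

\bigskip
\noindent{\bf Case II:} $b_r\ne0$ on an interval.

On each of the sets $z>0$ and $z<0$ we use the coordinates $t=b^2$ and $X=s^2$.
Then
$$z^2=\frac{R^2X}{t-X},\qquad N^2=R^2\Big(1-\frac Xt\Big)(\phi-s\phi')^2 .$$
Put $k:=\phi''/(\phi-s\phi')$, so that $\pa_X\log(\phi-s\phi')=-k/2$. By strong
convexity, $1+(t-X)k>0$. Define $j:=2tR_t/R$, $\ell:=jt+(1-j)X$ and
$$G:=\frac{k\ell}{1+(t-X)k},\qquad V:=\frac{\ell}{t\,(1+(t-X)k)} .$$
Since $N$ is constant along geodesics, $dX/dt=V$ along them. As
$tV=\ell-(t-X)G$, we get
\be\label{AG}
A=\frac12\frac{d(z^2)}{dr}=bb_rR^2\,\frac{j+jX/t-G}{t-X}.
\ee
For fixed $r$, the functions $1/(t-X)$ and $X/(t-X)$ are affine in $z^2$.
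Moreover $\Theta=-4z^3\pa^2A/\pa(z^2)^2$ and $\pa X/\pa(z^2)=(t-X)^2/(tR^2)$. It
follows that
$$\frac{\Theta}{N^3}=\frac{4b_r}{R^2}\,\frac{s^3}{(\phi-s\phi')^3}\,G_{XX}.$$
By Lemma \ref{wp}, this function is annihilated by $\pa_t+V\pa_X$. Since $kV=G/t$,
we obtain (\ref{key}) with $\nu=\pa_t\log|b_r/R^2|$.

Suppose $G_{XX}\ne0$ on a rectangle $I\times J$. If $k\equiv0$ on $I$ then $G=0$,
so after shrinking $I$ we may assume that $k$ has no zeros. Put $Y:=1/k-X$. Then
$G$ and $V$ are as in Lemma \ref{alg}, and $X+Y$, $t+Y$ do not vanish. If $Y$ is
constant then $G$ is affine in $X$, so we may also assume $Y_X\ne0$. Lemma
\ref{alg} now gives a contradiction. Hence $\Theta=0$.

\bigskip
By Lemma \ref{wp}, ${\bf D}$ vanishes over the nonempty open set of non-Randers
points. It remains to pass to all of $M$. Let $\mathcal U$ be the interior of the
set of points over which ${\bf D}=0$. Let $\mathcal B$ be a geodesically convex
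neighborhood of a point of $\overline{\mathcal U}$, and let $x\in\mathcal B$. We
show that ${\bf D}=0$ over $x$. This is clear if $x\in\overline{\mathcal U}$.

Otherwise $F$ is a Randers metric near $x$, so ${\bf D}(x,y)$ is real-analytic in
$y\ne0$. The initial vectors of the geodesics in $\mathcal B$ from $x$ to
$\mathcal U\cap\mathcal B$ fill a nonempty open cone. By (F2),
${\bf D}^i_{jkl}=E_{jkl}y^i$ on this cone for some $E$. Since
$\pa{\bf D}^i_{jkl}/\pa y^m$ is symmetric in $l$ and $m$, we have
$E_{jkl}\delta^i_m\equiv E_{jkm}\delta^i_l$ modulo $y^i$. As $n\ge3$, this forces
$E=0$. By analyticity ${\bf D}=0$ over $x$.

Thus $\mathcal B\subset\mathcal U$. So $\mathcal U$ is open, closed and nonempty, and
$\mathcal U=M$. Theorem \ref{th1} is proved. \qed

\begin{cor}
Let $F$ be an $(\alpha,\beta)$-metric of scalar flag curvature, $n\ge3$. If
$\phi''$ is not even on $[-b(x),b(x)]$, then $\alpha$ is flat and $\beta$ is
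parallel near $x$. This applies, wherever $\beta\ne0$, to the Matsumoto metric
$\alpha^2/(\alpha-\beta)$ and to $\alpha e^{\beta/\alpha}$.
\end{cor}

\pf The hypothesis holds near $x$ and excludes Randers points. In Case II, $A$ is
even in $z$. By (\ref{AG}), $G$ and hence $k$ are even in $s$. Then so are
$\phi-s\phi'$ and $\phi''$. Thus only Case I occurs near $x$. \qed

\begin{rem}\label{sing}\rm
Regularity cannot be dropped. The criteria in Lemma \ref{wp} apply on any
$z$-interval where $f>0$ and $Nf_{zz}\ne0$. For $f=Rf_0(z/R)$, the metric
(\ref{warp}) is an $(\alpha,\beta)$-metric with $\alpha^2=dr^2+R^2\bar\alpha^2$,
$\beta=dr$ and $\phi(s)=\sqrt{1-s^2}\,f_0(s/\sqrt{1-s^2})$. Its function $A$ is
given by (\ref{A0}).

(i) Let $0<|c|<2$, $\lambda_0=1+cw+w^2$ and
$f_0=\exp\int(w+c)\lambda_0^{-1}dw$. This is Asanov's Finsleroid norm
(\cite{As}), which is singular only in the directions $\pm e$. For $R=r$ we have
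$A=r+cz+2z^2/r$, and (\ref{pde}) holds with $\mu=1-c^2/4$.

(ii) Let $f_0=1-v$, where $v=\sqrt{1-w}$ and $0<w<1$. This gives an indefinite
metric with $\phi(0)=0$, a type of singularity mentioned in \cite{Y}. Here
$\lambda_0=-2v^2(1-v)^2$. For $R=e^r$ and $\mu=0$, equation (\ref{pde}) reduces to
$4\lambda_0-2w\lambda_0'-2\lambda_0\lambda_0''+\lambda_0'^2=0$. It holds because
$\lambda_0'=2(1-v)(1-2v)$ and $\lambda_0''=3/v-4$.

Both metrics have scalar flag curvature, and neither is of Randers or Kropina
type. They are not Douglas metrics, so they are not locally projectively flat.
\end{rem}

\section{Constant flag curvature}\label{sec6}

In this section we prove Theorem \ref{th3} by deforming the unit cosphere bundle
of the round metric $d\rho^2+\sin^2\!\rho\,\bar\alpha^2$, where $\bar\alpha$ is the
standard metric of $S^{n-1}$.

A unit covector $P\,d\rho+\bar p$ has $|\bar p|_{\bar\alpha}=N$, where
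$N=\sin\rho\sqrt{1-P^2}$ is regarded as a function on
$\Sigma:=[0,\pi]\times[-1,1]$. On a great circle with $0<N<1$, let $t_0$ be the arc
length and $\theta$ the length of the projection to $S^{n-1}$, both measured from
the point where $\rho$ is least. Then $(N,\theta\bmod2\pi)$ are coordinates on the
annulus $\{0<N<1\}\subset\Sigma$. Spherical trigonometry and the first variation
formula give
$$\cot\theta=N\cot t_0,\qquad P\,d\rho=dt_0-N\,d\theta .$$

\medskip
\noindent{\bf Step 1:} {\it The metric.} Let $p=p(N)$ be a sufficiently small nonzero
multiple of any nonzero function in $C_c^\infty(0,1)$. Define a smooth function
$t(N,\theta)$ by
\be\label{t}
\cot\theta=N\cot t+p,\qquad t(N,0)=0.
\ee
Then $t-\theta$ is periodic in $\theta$. With $p'=dp/dN$ and $E:=1-N^2+p^2$, put
$$a:=\frac{E-2Npp'}{E^2+4N^2p^2}>0,\qquad
c:=\frac{N(E+2p^2)p'-(E-2N^2)p}{E^2+4N^2p^2},$$
$$\vartheta:=dt-N\,d\theta+2pa\,dN .$$
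Write $X:=\cot\theta-p$. From (\ref{t}),
$$(N^2+X^2)\vartheta=N(E+2pX)\,d\theta+\big[Np'+X+2pa(N^2+X^2)\big]dN .$$
Comparing coefficients of powers of $X$, we see that the bracket equals
$(E+2pX)(aX+ap+c)$. So $\vartheta$ annihilates the nowhere vanishing vector field
\be\label{Vp}
\mathcal V_p:=N\sin\theta\,\pa_N-(a\cos\theta+c\sin\theta)\,\pa_\theta .
\ee

For $p=0$ we have $\vartheta=P\,d\rho$, and hence $\mathcal V_0=g\,\pa_P$ with $g$
nowhere zero. In general $\vartheta$ and $g^{-1}\mathcal V_p$ agree with $P\,d\rho$
and $\pa_P$ outside the compact set $\{N\in{\rm supp}\,p\}$. They therefore extend
to a neighborhood of $\Sigma$, and they are $C^\infty$-close to $P\,d\rho$ and
$\pa_P$. Let $r$ be the first integral of $g^{-1}\mathcal V_p$ which equals $\rho$
on $P=-1$. Then $\vartheta=\Pi\,dr$ for a smooth function $\Pi$. The map
$(\rho,P)\mapsto(r,\Pi)$ is $C^\infty$-close to the identity, and it is the
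identity for $\rho$ near $0$ and $\pi$.

Write $\sin^2\!\rho\,(1-P^2)=\Lambda(r,\Pi)$. For small $p$ we have
$\Lambda_{\Pi\Pi}<0$ and $\Lambda(r,0)>0$ when $0<r<\pi$, and $\Lambda$ vanishes on
the images of the sides $P=\pm1$. Hence the covectors
$$\Pi\,dr+\bar p,\qquad |\bar p|^2_{\bar\alpha}=\Lambda(r,\Pi),$$
form a smooth closed strongly convex hypersurface around the origin in each
cotangent space. Near the two poles these are the round cospheres. They define a
regular $O(n)$-invariant Finsler metric $F$ on $S^n$, which has the form
(\ref{warp}) away from the poles. In a stereographic chart centered at a pole,
$F=|y|\,\phi(|x|^2,\la x,y\ra/|y|)$.

\medskip
\noindent{\bf Step 2:} {\it ${\bf K}=1$.} A geodesic with $0<N<1$ projects to a great
circle of $S^{n-1}$, with arc length $\tau$. On the unit covectors
$\Pi\,dr+N\,d\tau$ over this circle, the Hilbert form is $\vartheta+N\,d\tau$. Its
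differential is $dN\wedge(d\tau-d\theta)$. So $N$ and $\tau-\theta$ are constant
along the geodesic, and the Hilbert form restricts to $dt$. Thus $t$ is the
$F$-arc length, and $\theta\mapsto r(N,\theta)$ solves
$r_{\theta\theta}=A(r,r_\theta)$.

The Jacobi system (\ref{jac}) splits into scalar equations. The first has the
solutions $r_N$ and $r_\theta$, and by (\ref{Vp}) their ratio is
$(a\cot\theta+c)/N$. Each of the others has the solutions $\cos\theta$ and
$\sin\theta$. By (\ref{t}), all these ratios are nonconstant affine functions of
$\cot t$, so their Schwarzian derivatives with respect to $t$ equal $2$. For a
scalar equation this Schwarzian derivative is $-2\sW$. Hence $\sW=-{\rm Id}$ in
the parameter $t$. So ${\bf K}=1$ where $0<N<1$, and by continuity everywhere.

\medskip
\noindent{\bf Step 3:} {\it $F$ is not a Douglas metric.} By (\ref{Vp}),
$r_\theta(N,0)=0$ for all $N$. So $r_{N\theta}(N,0)=0$ and $r_N(N,0)\ne0$, and
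$$r_\theta=\frac{Nr_N\sin\theta}{a\cos\theta+c\sin\theta}
=\frac{Nr_N(N,0)}{a}\Big(\theta-\frac ca\,\theta^2+O(\theta^3)\Big).$$
At $\theta=0$ we have $z=0$ and $r_{\theta\theta\theta}=A_zr_{\theta\theta}$.
Therefore $\Theta=A_z=-2c/a$ there. If $c\equiv0$, then
$N(E+2p^2)p'=(E-2N^2)p$. Since $p$ vanishes somewhere, uniqueness for this equation
would give $p\equiv0$. So $\Theta\not\equiv0$, and $F$ is not a Douglas metric by
Lemma \ref{wp}.

By (F1), $F$ is not locally projectively flat. An $O(n)$-invariant Randers metric
has a closed $1$-form and is therefore a Douglas metric. So $F$ is not a Randers
metric either, and Theorem \ref{th3} is proved. \qed

\end{document}
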